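\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fe}{\mathfrak{e}}

\begin{document}
\title[Large solutions to a system of cubic NLS equations]
{Sharp asymptotic behavior of large solutions to a system of cubic
nonlinear Schr\"odinger equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
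We study a triangular system of two cubic nonlinear Schr\"odinger equations on
the line, for which Masaki, Segata and Uriya found an asymptotic profile with two
different oscillations when the data are small. We remove the smallness
assumption. The asymptotic formula holds for all data in $H^1\cap H^{0,1}$ if the
first equation is defocusing or linear. If it is focusing, the formula holds
exactly when the first component has neither solitons nor spectral singularities.
We also find the optimal remainder for the second component. It is
$t^{-3/4}(\log t)^{1/2}$ for every nonzero coupling, except at one resonant ratio
of the coefficients, where it is $t^{-3/4}\log t$. Further, we prove asymptotic
completeness in $L^2$ for the second component, and give large data asymptotics for
the remaining values of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}
We consider the large time behavior of solutions to
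\begin{equation}\label{sys}
\left\{
\begin{aligned}
&i\pt_tu_1+\tfrac12\pt_x^2u_1=3\la_1|u_1|^2u_1,&&t\in\R,\ x\in\R,\\
&i\pt_tu_2+\tfrac12\pt_x^2u_2=\la_6(2|u_1|^2u_2+u_1^2\overline{u_2}),&&t\in\R,\ x\in\R,\\
&u_1(0)=u_{1,0},\qquad u_2(0)=u_{2,0},
\end{aligned}\right.
\end{equation}
where $\la_1,\la_6\in\R$ and the data belong to
\[
\Sigma=H^1\cap H^{0,1}=\{f\in L^2(\R)\mid \pt_xf,\ xf\in L^2(\R)\}.
\]
The first equation is mass-subcritical and the second is real-linear in $u_2$.
Hence there is a unique solution in $C(\R;\Sigma^2)$, whatever the size of the
data (see \cite{Caz}). Throughout the paper we write
\[
\mu=3\la_1,\qquad \la=\la_6,\qquad
\Delta=(\la-\mu)(3\la-\mu)=3(\la_6-\la_1)(\la_6-3\la_1).
\]

For the single cubic equation, modified scattering of small solutions goes back to
Ozawa \cite{O} and Hayashi--Naumkin \cite{HN}. Deift--Zhou \cite{DZ} treated
arbitrary data in $\Sigma$ in the defocusing case by inverse scattering, and
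Dieng--McLaughlin--Miller \cite{DMM} improved the remainder to $O(t^{-3/4})$.
For the focusing case, see \cite{BJM,CP}. The final state problem with large data
was solved by Kawamoto--Mizutani \cite{KM} in the defocusing case and by Shen--Wu
\cite{SW} for both signs.

We turn to systems. Masaki--Segata--Uriya \cite{MSU} obtained the asymptotic
profile of small solutions to \eqref{sys} when $\Delta\ge0$, with remainder
$O(t^{-3/4+\delta})$. The admissible size of the data depends on $\delta$. Their
main theorem concerns $\Delta>0$, where the profile of $u_2$ has two differently
oscillating parts. Kita--Masaki--Segata--Uriya \cite{KMSU} treated $\Delta<0$ for
small $u_{1,0}$ and arbitrary $u_{2,0}$. Small solutions of other cubic systems are
studied in \cite{KS,Ma,MSU2,MSU3}.

In \cite{MSU,KMSU}, the energy estimate loses a factor $t^{C\eps^2}$, where $\eps$
is the size of $u_{1,0}$, and this loss must be smaller than the gain $t^{-1/4}$ in
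the error terms. Knowing the behavior of a large $u_1$ does not by itself remove
the loss in the equation for $u_2$. Our purpose is to remove it, and then to find
the exact size of the remainder.

\subsection{Main results}
Let $(M(t)f)(x)=e^{ix^2/2t}f(x)$ and $(D(t)f)(x)=e^{-i\pi/4}t^{-1/2}f(x/t)$. We put
$\tau=\log t$ and regard functions of time as functions of $t$ or of $\tau$, as
convenient. The limit ODE system of \eqref{sys} is
\begin{equation}\label{ode}
i\pt_\tau V=F(V),\qquad
F(V)=\big(\mu|V_1|^2V_1,\ \la(2|V_1|^2V_2+V_1^2\overline{V_2})\big).
\end{equation}
For $w\in\C$, define the real-linear map
\[
K_wz=-i\big((2\la-\mu)|w|^2z+\la w^2\bar z\big),\qquad\text{so that}\quad
K_w^2=-\Delta|w|^4.
\]
The solution $V=\Psi_\tau(W)$ of \eqref{ode} which equals $W=(W_1,W_2)$ at $\tau=0$ is
\begin{equation}\label{prof}
V_1=e^{-i\mu|W_1|^2\tau}W_1,\qquad V_2=\Phi(\tau)W_2,\qquad
\Phi(\tau)=e^{-i\mu|W_1|^2\tau}e^{\tau K_{W_1}}.
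\end{equation}
If $\Delta>0$ and $\la_c=\sqrt\Delta$, then
\[
e^{\tau K_{w}}=\cos(\la_c|w|^2\tau)+\frac{\sin(\la_c|w|^2\tau)}{\la_c|w|^2}K_{w},
\]
which is bounded uniformly in $\tau$ and $w$. It is the identity for $w=0$.

Our only assumption is that the first component decays at the linear rate:
\begin{equation}\tag{D}\label{D}
\sup_{t>0}\,t^{1/2}\|u_1(t)\|_{L^\infty}<\infty .
\end{equation}

\begin{theorem}\label{T1}
Let $\Delta>0$ and $u_{1,0},u_{2,0}\in\Sigma$, and assume \eqref{D}. Then there
are unique $W_1,W_2\in L^2(\R)\cap C_0(\R)$ such that, for $t\ge3$,
\begin{align}
\|u_1(t)-M(t)D(t)V_1(t)\|_{L^\infty}&\lesssim t^{-3/4},\label{as1}\\
\|u_2(t)-M(t)D(t)V_2(t)\|_{L^\infty}&\lesssim t^{-3/4}\,\Gamma(t),\label{as2}
\end{align}
where $V$ is given by \eqref{prof} and
\[
\Gamma(t)=\begin{cases}
1&\text{if }\la_6=0,\\
\log t&\text{if }\la_6=9\la_1,\\
(\log t)^{1/2}&\text{otherwise.}
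\end{cases}
\]
In particular, $\|u_2(t)\|_{L^\infty}\lesssim t^{-1/2}$.
\end{theorem}

Clearly \eqref{D} is necessary for \eqref{as1}. It can be read off from the data.

\begin{proposition}\label{P}
Let $u_{1,0}\in\Sigma$. If $\la_1\ge0$, then \eqref{D} always holds. If $\la_1<0$,
then \eqref{D} holds if and only if the Zakharov--Shabat scattering coefficient
$a(z)$ of $|\mu|^{1/2}u_{1,0}$ has no zero in $\{\Im z\ge0\}$.
\end{proposition}

We recall the definition of $a$ in Appendix A. Its zeros correspond to solitons and
spectral singularities. The sufficiency statements in Proposition \ref{P} are due to
\cite{DZ,CP}; we prove the necessity.

\begin{remark}
On $\{W_1\ne0\}$, the function $V_2$ is the profile of \cite[Theorem 1.1]{MSU},
parametrized as in \cite{KMSU}. On $\{W_1=0\}$ the formula in \cite{MSU} gives zero.
This has to be replaced by $W_2$, as the example $u_{1,0}=0$ shows. The estimate
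\eqref{as1} is known for $\la_1>0$ \cite{DMM}, and for $\la_1<0$ when $x/t$ is bounded
\cite{BJM}. The main assertion is \eqref{as2}.
\end{remark}

In view of the single equation, one might expect the remainder $O(t^{-3/4})$ for
$u_2$ as well. This is false whenever the system is coupled, even for small data.

\begin{theorem}\label{T2}
Let $\Delta>0$ and $\la_6\neq0$. Let $\omega(t)>0$ tend to $0$ as $t\to\infty$. Then
every neighborhood of $0$ in $\Sigma^2$ contains data satisfying \eqref{D} for which
\[
\limsup_{t\to\infty}
\frac{\|u_2(t)-M(t)D(t)V_2(t)\|_{L^\infty}}{\omega(t)\,t^{-3/4}\,\Gamma(t)}=\infty .
\]
\end{theorem}

\begin{remark}
The mechanism is the following. The part of $u_{1,0}$ in $|x|\sim N$ forces $u_2$
during $N\ll t\ll N^2$ through the coefficient $4\la_6\Re(\overline{u_1}u_2)$. In the
time $\tau$, the forcing has size $|W_1W_2|$ and is detuned by
$(2\la_6-6\la_1\pm\la_c)|W_1|^2$. The response is largest where
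$|W_1|\sim(\log N)^{-1/2}$, unless one of the detunings vanishes. That happens
exactly when $\la_6=9\la_1$.
\end{remark}

Next, every profile in $L^2$ is attained by exactly one second component.

\begin{theorem}\label{T3}
Let $\Delta>0$ and $u_{1,0}\in\Sigma$, and assume \eqref{D}. For every
$u_{2,0}\in L^2$ we have $\|u_2(t)\|_{L^2}\sim\|u_{2,0}\|_{L^2}$ uniformly in $t\ge0$,
and there is a unique $W_2\in L^2$ such that
\[
\|u_2(t)-M(t)D(t)V_2(t)\|_{L^2}\to0\qquad(t\to\infty).
\]
The map $u_{2,0}\mapsto W_2$ is a real-linear homeomorphism of $L^2$ onto itself.
\end{theorem}

Finally, smallness can be removed for the other values of the coefficients. Here we
do not claim that the remainder is optimal.

\begin{theorem}\label{T4}
Let $\Delta\le0$ and $u_{1,0},u_{2,0}\in\Sigma$, and assume \eqref{D}. Then
\eqref{as1} holds. Put $\beta=\sqrt{-\Delta}\,\|W_1\|_{L^\infty}^2$. For every $\eps>0$
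there is $W_2\in L^\infty$ such that
\[
\|u_2(t)-M(t)D(t)V_2(t)\|_{L^\infty}\lesssim t^{-3/4+\beta+\eps}\qquad(t\ge1).
\]
If $\Delta<0$, then $\|u_2(t)\|_{L^\infty}\sim t^{-1/2+\beta}$ as $t\to\infty$ for some
$u_{2,0}\in\Sigma$.
\end{theorem}

Negative times are covered by the symmetry $u(t)\mapsto\overline{u(-t)}$. We do not
describe $u_2$ when \eqref{D} fails.

The proofs rest on an $L^2$ estimate for the second equation (Lemma \ref{Llin}) and
on a description of each dyadic frequency of the linearized system (Lemma
\ref{Lfreq}). The closest precedent for the former is in \cite{SW}, where a bound
with an arbitrarily small power loss is proved for the linearization of the single
equation about a prescribed profile. This corresponds to $\la_6=3\la_1$; see
\cite{BV} for constant coefficients. Our high frequency correction of the energy is
of the same type as in \cite{SW}. We combine it with a Lyapunov form for \eqref{ode}
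and with a weight in the spirit of Alinhac's ghost weight \cite{Al}. This covers all
coefficients and gives no loss at all when $\Delta>0$.

Section 2 contains the proof of Theorem \ref{T1}, and Section 3 that of Theorem
\ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section 4. The integrability
of the first equation is used only in Appendix A.

\section{Proof of Theorem \ref{T1}.}
We assume \eqref{D}. The sign of $\Delta$ is arbitrary until Section 2.3. We write
$\|\cdot\|_p$ for the $L^p$ norm, and constants may depend on the solution. We
regard $\C$ as $\R^2$, and adjoints refer to $\langle f,g\rangle=\Re\int f\bar g$.

For $t\ge1$, define $v=(v_1,v_2)(t,y)$ by $u_j=M(t)D(t)v_j$. Then
$v\in C([1,\infty);\Sigma^2)$, the function $v_1$ is bounded, and
\begin{equation}\label{v}
i\pt_\tau v-hv=F(v),\qquad h=-\frac1{2t}\pt_y^2 .
\end{equation}
Note that $\pt_\tau h=-h$. We measure oscillation at the scale $t^{-1/2}$ by
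\[
[f]_t=\sup_{|y-y'|\le t^{-1/2}}|f(y)-f(y')|\le t^{-1/4}\|\pt_yf\|_2 .
\]
The following qualitative fact is proved in Appendix A.

\begin{lemma}\label{Lflat}
Under \eqref{D}, $\delta(t):=[v_1(t)]_t\to0$ as $t\to\infty$.
\end{lemma}

Call an operator $m$ \emph{admissible} if it is a real constant plus the convolution
with $t^{1/2}\kappa(t^{1/2}\cdot)$, where $\kappa$ is real and $(1+|y|)\kappa\in L^1$.
If $A(y)$ is a field of real-linear maps, then
$|A(y)-A(y')|\le(1+t^{1/2}|y-y'|)[A]_t$. Hence
\begin{equation}\label{comm}
\|[m,A]\|_{L^p\to L^p}\lesssim[A]_t\qquad(1\le p\le\infty).
\end{equation}
The admissible operators form a Banach algebra. It contains the bounded real
rational functions of $h$ with negative poles, and in particular
$r=(1+h)^{-1}$. It also contains $\rho=(2t)^{-1/2}\pt_yr$. We have
\[
hr=1-r,\qquad \pt_\tau r=hr^2=\rho^*\rho .
\]

Put $w=rv$. This smoothing plays the role of the testing by wave packets in
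\cite{IT}. Since the kernel of $r$ is a probability density,
$\|w_j\|_\infty\le\|v_j\|_\infty$ and
\begin{equation}\label{w}
\|w_j-v_j\|_\infty+t^{-1/2}\|\pt_yw_j\|_\infty+t^{-1}\|\pt_y^2w_j\|_\infty
\lesssim[v_j]_t .
\end{equation}
By \eqref{v},
\begin{equation}\label{weq}
\pt_\tau w=(r-i)(1-r)v-irF(v).
\end{equation}
In particular,
\begin{equation}\label{w1}
\pt_\tau w_1=-i\mu|w_1|^2w_1+O(\delta)\quad\text{in }L^\infty .
\end{equation}

\subsection{The linear estimate}
Let $\cM_\la(p)z=-i\la(2|p|^2z+p^2\bar z)$ for $p\in\C$. Let $S_\la(t,s)$ be the
propagator on $L^2$ of
\begin{equation}\label{lin}
\pt_\tau z+ihz=\cM_\la(v_1)z .
\end{equation}
The function $v_2$ solves \eqref{lin}, and $\pt_yv_1$ solves it with $\la$ replaced by
$\mu$.

\begin{lemma}[Linear estimate]\label{Llin}
Let $\la\in\R$, and put
\[
\beta=\sqrt{\max(-\Delta,0)}\ \limsup_{t\to\infty}\|v_1(t)\|_\infty^2 .
\]
\begin{enumerate}
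\item[(i)] For every $\eps>0$, $\|S_\la(t,s)\|\lesssim_\eps(t/s)^{\beta+\eps}$ for
$t\ge s\ge1$.
\item[(ii)] If $\Delta>0$ and $\delta(t)\lesssim t^{-1/5}$, then
$\|S_\la(t,s)\|\lesssim1$ for all $t,s\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gronwall's inequality, it suffices to consider large times. Write
$\cM=\cM_\la(w_1)$.

\emph{Step 1.} We define a field $Q(t,y)$ of symmetric matrices. In case (i), fix
$b>\beta$ and set
\[
Qz\cdot z=\int_0^\infty e^{-2b\sigma}|e^{\sigma K_{w_1}}z|^2\,d\sigma,\qquad
\fe=\delta .
\]
In case (ii), set
\[
b=0,\qquad Qz\cdot z=|e^{-\tau K_{w_1}}z|^2,\qquad \fe=(1+\tau)\delta .
\]
Since $K_{w_1}^2=-\Delta|w_1|^4$, we have $Q\sim1$ for large $t$. The derivative of $Q$
with respect to $w_1$ is $O(1)$ in case (i) and $O(1+\tau)$ in case (ii).

Every solution of \eqref{ode} satisfies
$|e^{\sigma K_{V_1(\tau)}}V_2(\tau)|=|V_2(\tau+\sigma)|$. Thus, if $(w_1,z)$ is replaced
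by such a solution, then $\pt_\tau(Qz\cdot z)\le2b\,Qz\cdot z$. By \eqref{w1} and the
chain rule,
\begin{equation}\label{Q}
\dot Q:=\pt_\tau Q+\cM^*Q+Q\cM\le2bQ+C\fe,\qquad [Q]_t\lesssim\fe .
\end{equation}

\emph{Step 2.} Let $\Theta z=\la w_1^2\bar z$. Both $\Theta$ and $i\Theta$ are symmetric,
and
\[
\Theta i=-i\Theta,\qquad \cM+\cM^*=-2i\Theta .
\]
For $L\ge1$, define
\[
G=1+r(Q-1)r+\tfrac12(\Theta k+k\Theta),\qquad k=h(L+h)^{-2}.
\]
We have $0\le r\le1$ and $\|k\|\le1/(4L)$. Given $\eps>0$, we can therefore fix $L$ so
large that $G\sim1$ and $rQr\le(1+\eps)G$.

For an operator $X$, put
\[
\cD X=\pt_\tau X+(ih+\cM^*)X+X(-ih+\cM).
\]
Let $\equiv$ denote equality up to operators of norm $O(\fe)$ on $L^2$. By \eqref{w},
$[h,\Theta]k\equiv0$. Using also \eqref{comm} and $hr=1-r$, we find
\begin{align*}
\cD1&=-2i\Theta,\\
\cD\big(r(Q-1)r\big)&\equiv r\dot Qr+2i\Theta r^2+\{2(Q-1)r+iQ-Qi\}hr^2,\\
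\cD\big(\tfrac12(\Theta k+k\Theta)\big)&\equiv2i\Theta hk
+(\pt_\tau\Theta+\cM^*\Theta+\Theta\cM)k+\Theta\,\pt_\tau k .
\end{align*}
The rational functions $r^2+hk-1$, $k$ and $\pt_\tau k$ of $h$ vanish at $h=0$ and at
$h=\infty$. So each of them is $hr^2=\rho^*\rho$ times an admissible operator. All
the coefficients above are bounded and have $[\,\cdot\,]_t\lesssim\fe$; for
$\pt_\tau\Theta$ this follows from \eqref{w1}. We add the three formulas, commute
$\rho^*$ to the left, and use \eqref{Q}. This gives
\begin{equation}\label{DG}
\langle(\cD G)f,f\rangle\le2b(1+\eps)\langle Gf,f\rangle+C_1\|\rho f\|_2^2
+C\fe\|f\|_2^2 .
\end{equation}

\emph{Step 3.} Let $z$ solve \eqref{lin}. Put $\tilde z=e^{-\Lambda r}z$ with a constant
$\Lambda>0$, so that $\|\tilde z\|_2\sim_\Lambda\|z\|_2$. By \eqref{comm} and \eqref{w},
\[
\pt_\tau\tilde z=(-ih+\cM)\tilde z-\Lambda\rho^*\rho\tilde z+g,\qquad
\|g\|_2\lesssim_\Lambda\delta\|\tilde z\|_2 .
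\]
Hence
\[
\frac d{d\tau}\langle G\tilde z,\tilde z\rangle
\le\langle(\cD G)\tilde z,\tilde z\rangle
-2\Lambda\langle G\rho\tilde z,\rho\tilde z\rangle+C_\Lambda\fe\|\tilde z\|_2^2 .
\]
The differentiation is justified by approximating the data and the forcing term in
$H^2$, since $G$ preserves $H^2$ and $\cD G$ is bounded. The constant $C_1$ in
\eqref{DG} does not depend on $\Lambda$. For large $\Lambda$ we therefore get
\[
\frac d{d\tau}\langle G\tilde z,\tilde z\rangle
\le\big(2b(1+\eps)+C\fe\big)\langle G\tilde z,\tilde z\rangle .
\]
In case (i), $\fe\to0$, while $b>\beta$ and $\eps>0$ are arbitrary. This proves (i).

In case (ii), $\fe$ is integrable in $\tau$, which gives the bound for $t\ge s$. The
flow \eqref{lin} preserves the symplectic form $\langle if,g\rangle$. Thus
$S_\la(s,t)=-iS_\la(t,s)^*i$, and (ii) follows.
\end{proof}

\subsection{Long time bounds}
Set
\[
\delta_1(t)=\delta(t)+\int_t^\infty\Big(1+\log\frac st\Big)\delta(s)\frac{ds}s .
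\]

\begin{lemma}[Long time bounds]\label{Llong}
For every $\eps>0$,
\begin{equation}\label{H1}
\|v_1(t)\|_{H^1}\lesssim t^\eps,\qquad \|v_2(t)\|_{H^1}\lesssim t^{\beta+\eps}.
\end{equation}
There is $W_1\in L^2\cap C_0$ such that
\begin{equation}\label{e1}
\|v_1(t)-V_1(t)\|_\infty\lesssim\delta_1(t)\lesssim t^{-1/4+\eps}.
\end{equation}
Moreover, $\pt_\tau w_2=\cM_\la(V_1)w_2+R$, where
\begin{equation}\label{R}
\|R\|_\infty\lesssim[v_2]_t+\delta_1\|v_2\|_\infty,\qquad
\|R\|_2+\|R\|_\infty\lesssim t^{\beta-1/4+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
When $\la=\mu$ we have $\Delta=0$. So Lemma \ref{Llin} (i) gives
$\|\pt_yv_1\|_2\lesssim t^\eps$, and hence $\delta\lesssim t^{-1/4+\eps}$. By
\eqref{w1}, $|w_1|^2$ converges uniformly to a function $\nu$, with error
$O(\int_t^\infty\delta\,ds/s)$. Then
\[
\pt_\tau(e^{i\mu\nu\tau}w_1)=O\Big(\delta(t)+\int_t^\infty\delta(s)\frac{ds}s\Big).
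\]
Integration gives a limit $W_1\in C_0$ with $|W_1|^2=\nu$, and proves \eqref{e1}. Mass
conservation and Fatou's lemma give $W_1\in L^2$. In particular,
$\beta=\sqrt{\max(-\Delta,0)}\,\|W_1\|_\infty^2$.

By \eqref{weq},
\[
R=(r-i)(1-r)v_2+[r,\cM_\la(v_1)]v_2+(\cM_\la(v_1)-\cM_\la(V_1))w_2 .
\]
This gives the first bound in \eqref{R}, and also
$\|R\|_2\lesssim t^{-1/2}\|\pt_yv_2\|_2+\delta_1\|v_2\|_2$.

It remains to bound $v_2$ in $H^1$. Its $L^2$ norm is controlled by Lemma
\ref{Llin}. Let $\eps<1/8$ and
\[
X(t)=1+\sup_{1\le s\le t}s^{-\beta-\eps}\|v_2(s)\|_\infty .
\]
The function $\pt_yv_2$ solves \eqref{lin} with a source $O(|v_2||\pt_yv_1|)$.
Duhamel's formula gives $\|\pt_yv_2\|_2\lesssim t^{\beta+2\eps}X(t)$. Therefore
\[
\|v_2-w_2\|_\infty+\|R\|_\infty\lesssim t^{\beta-1/4+2\eps}X(t).
\]
We also have
$\|\Phi(\tau)\Phi(\sigma)^{-1}\|_\infty\lesssim e^{(\beta+\eps)(\tau-\sigma)}$ for
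$\tau\ge\sigma$. Integrating the equation for $w_2$ from a time $T$, we obtain
\[
X(t)\le CX(T)+CT^{-1/4+\eps}X(t)\qquad(t\ge T),
\]
with $C$ independent of $T$. Taking $T$ large shows that $X$ is bounded. Since $\eps$
is arbitrary, the lemma follows.
\end{proof}

\subsection{The sharp remainder}
From now on let $\Delta>0$, so that $\beta=0$ and $\Phi^{\pm1}$ are bounded. By
\eqref{R}, $\Phi^{-1}w_2$ converges in $L^2\cap C_0$ to a function $W_2$. Hence $v_2$ is
bounded, and
\begin{equation}\label{e2}
\|v_2(t)-V_2(t)\|_\infty\lesssim[v_2(t)]_t
+\int_t^\infty\big([v_2(s)]_s+\delta_1(s)\big)\frac{ds}s\lesssim t^{-1/4+\eps}.
\end{equation}
On bounded sets, $\Psi_\tau$ has Lipschitz constant $O(1+|\tau|)$. Since
$W=\Psi_{-\tau}(V)$, we get $[W]_t\lesssim(1+\tau)t^{-1/4+\eps}$ for all $t\ge1$. In
particular, $W$ belongs to the H\"older space $C^{1/3}$.

To remove $\eps$, we study the linearization of \eqref{v},
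\begin{equation}\label{full}
i\pt_\tau\zeta-h\zeta=A(v)\zeta+B(v)\bar\zeta+f,
\end{equation}
where
\[
A(v)=\begin{pmatrix}2\mu|v_1|^2&0\\4\la\Re(\overline{v_1}v_2)&2\la|v_1|^2\end{pmatrix},
\qquad
B(v)=\begin{pmatrix}\mu v_1^2&0\\2\la v_1v_2&\la v_1^2\end{pmatrix}.
\]
Recall that $\nu=|W_1|^2$. By \eqref{prof}, the lower left entry of $A(V)$ is
\[
c=2\Re(c_0e^{i\la_c\nu\tau}),\qquad
c_0=2\la\Big(\Re(\overline{W_1}W_2)-i\frac{\la-\mu}{\la_c}\Im(\overline{W_1}W_2)\Big).
\]
Since $\la\ne\mu$, we have $|c_0|\sim|\la||W_1||W_2|$. Put $d=2(\la-\mu)$. Then
\begin{equation}\label{res}
d^2-\la_c^2=(\la-\mu)(\la-3\mu).
\end{equation}
For large $N$, let $t_0=N(\log N)^{10}$. Define $\gamma=\gamma_N(t,y)$ by
\begin{equation}\label{gam}
\gamma=0\quad(t\le t_0),\qquad i\pt_\tau\gamma-d\nu\gamma=c\quad(t>t_0).
\end{equation}
For $t\ge t_0$, integration gives
\begin{equation}\label{gam2}
|c_0|\,|I_+-I_-|\le|\gamma|\le|c_0|(I_++I_-),\qquad
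I_\pm=\Big|\int_0^{\log(t/t_0)}e^{i(d\pm\la_c)\nu\sigma}d\sigma\Big| .
\end{equation}
Let $t\le N^2$. Then $I_\pm\le\log N$. If $\la\ne3\mu$, then also
$I_\pm\lesssim\nu^{-1}$ by \eqref{res}, and
$\nu^{1/2}\min(\log N,\nu^{-1})\le(\log N)^{1/2}$. Moreover,
$\|c\|_{C^{1/3}}\lesssim\log N$. Thus, in all cases,
\begin{equation}\label{gam3}
\|\gamma(t)\|_\infty\lesssim\Gamma(N),\qquad
\|\gamma(t)\|_{C^{1/3}}\lesssim(\log N)^2\qquad(t\le N^2).
\end{equation}

\begin{lemma}[A single frequency]\label{Lfreq}
There is $\theta_0\in(0,1)$ such that the following holds for all large $N$. Let
$T\le\theta_0N^2$, and let $\zeta\in C([1,T];L^2)^2$ solve \eqref{full}, with Fourier
support in $\{N/2\le|\eta|\le2N\}$. Suppose that
\[
\min_{[1,T]}\|\zeta_1\|_2\le1,\qquad\|\zeta_2(1)\|_2\le1,\qquad
\sup_{[1,T]}\|f\|_2\le N^{-1/4}.
\]
Then, on $[1,T]$,
\[
\|\zeta_1\|_2\lesssim1,\qquad
\|\zeta_2-\gamma\zeta_1\|_2\lesssim\log\log N+\Gamma(N)\,t/N^{2}.
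\]
The constants are independent of $N$ and $T$.
\end{lemma}

\begin{proof}
We first remove the term $B\bar\zeta$ by setting
\[
\tilde\zeta=\zeta+\tfrac12B(w)h^{-1}\bar\zeta .
\]
At these frequencies $h^{-1}=O(t/N^2)$. So this triangular change of unknowns is close
to the identity when $\theta_0$ is small. We have
\[
(i\pt_\tau-h)h^{-1}\bar\zeta=-2\bar\zeta
+h^{-1}\big(i\bar\zeta-\overline{A(v)\zeta+B(v)\bar\zeta+f}\,\big).
\]
By \eqref{weq}, $\pt_\tau w$ is bounded. By \eqref{w}, \eqref{H1}, \eqref{e1} and
\eqref{e2}, the operators $[h,B(w)]h^{-1}$, $B(v)-B(w)$ and $A(v)-A(V)$ are
$O(t^{-1/5})$ at these frequencies. Put $\fe=t^{-1/5}+t/N^2$. Since all matrices are
lower triangular, we obtain
\begin{align*}
(i\pt_\tau-h-2\mu\nu)\tilde\zeta_1&=g_1,&
\|g_1\|_2&\lesssim\fe\|\tilde\zeta_1\|_2+N^{-1/4},\\
(i\pt_\tau-h-2\la\nu)\tilde\zeta_2&=c\tilde\zeta_1+g_2,&
\|g_2\|_2&\lesssim\fe\|\tilde\zeta\|_2+N^{-1/4}.
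\end{align*}
As $\int_1^T\fe\,dt/t\lesssim1$, Gronwall's inequality in both time directions gives
$\|\zeta_1\|_2\sim\|\tilde\zeta_1\|_2\lesssim1$. By \eqref{w}, we also have
$\|\pt_y\tilde\zeta_1\|_2\lesssim N$.

Next we estimate the forcing before the time $t_0$. In the variable $-1/t$, the
equation $i\pt_\tau z=hz$ is the free Schr\"odinger equation. Also,
$(i\pt_\tau-h)\zeta_1$ is $O(1)$ in $L^2$ and has frequency $\sim N$. The local
smoothing estimate
$\||\pt_y|^{1/2}e^{is\pt_y^2/2}\phi\|_{L^\infty_yL^2_s}\lesssim\|\phi\|_2$ of
\cite{KPV} and Duhamel's formula give
\[
\sup_y\int_{[s,2s]\cap[1,T]}|\zeta_1(t,y)|^2\frac{dt}t\lesssim\frac sN .
\]
Since $|c|\lesssim|W_1|$ and $W_1\in L^2\cap L^\infty$, we deduce
\begin{equation}\label{early}
\int_1^{\min(t_0,T)}\|c\zeta_1\|_2\frac{dt}t
\lesssim\sum_{1\le2^j\le t_0}\min\big(1,(2^j/N)^{1/2}\big)\lesssim\log\log N .
\end{equation}

Let $\gamma^\sharp$ be a mollification of $\gamma$ in $y$ at the scale $(\log N)^{-9}$.
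By \eqref{gam3}, $\gamma^\sharp-\gamma=O(1/\log N)$, and $\gamma^\sharp$ satisfies
\eqref{gam} up to an error $O(1/\log N)$. Further,
$|\pt_y^j\gamma^\sharp|\lesssim(\log N)^{1+9j}$, so that
$\|[h,\gamma^\sharp]\tilde\zeta_1\|_2\lesssim t_0/t$. The function
$\xi=\tilde\zeta_2-\gamma^\sharp\tilde\zeta_1$ satisfies
\[
(i\pt_\tau-h-2\la\nu)\xi=(c-i\pt_\tau\gamma^\sharp+d\nu\gamma^\sharp)\tilde\zeta_1
+g_2-\gamma^\sharp g_1+[h,\gamma^\sharp]\tilde\zeta_1 .
\]
Consequently,
\[
\frac d{d\tau}\|\xi\|_2\lesssim\fe(1+\|\xi\|_2)+\frac1{\log N}
+\mathbf 1_{t\le t_0}\|c\zeta_1\|_2
+\mathbf 1_{t>t_0}\Big(\Gamma(N)\fe+\frac{t_0}t\Big).
\]
Gronwall's inequality and \eqref{early} give
$\|\xi\|_2\lesssim\log\log N+\Gamma(N)t/N^2$. Returning to $\zeta$ and $\gamma$
produces errors of at most the same size.
\end{proof}

Let $P_N$, $N\in2^{\mathbb Z}$, be Littlewood--Paley projections. We take their symbols
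real, even, supported in $\{N/2\le|\eta|\le2N\}$, and equal to $1$ on
$\{0.9N\le|\eta|\le1.1N\}$. As in \eqref{comm},
\begin{equation}\label{commN}
\|[P_N,A(v)]\|_{L^2\to L^2}+\|[P_N,B(v)]\|_{L^2\to L^2}\lesssim N^{-1/2}\|\pt_yv\|_2 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
The function $\pt_yv$ solves \eqref{full} with $f=0$. By \eqref{H1} and \eqref{commN},
$\zeta=P_N\pt_yv$ solves it with $\|f\|_2\lesssim N^{-1/3}$ for $t\le N^4$. For
$t\le\theta_0N^2$ we apply Lemma \ref{Lfreq} to a fixed multiple of $\zeta$. For
$\theta_0N^2\le t\le N^4$ we apply Lemma \ref{Llin} (i) and Duhamel's formula, first to
$\zeta_1$ and then to $\zeta_2$. With $\Gamma_1=1$ and $\Gamma_2=\Gamma$, we obtain
\[
\|P_N\pt_yv_j(t)\|_2\lesssim\Gamma_j(N)(1+t/N^2)^{1/8}\qquad(1\le t\le N^4)
\]
for large $N$. If $\la=0$, the case $j=2$ follows instead from the conservation of
$\|\pt_yv_2\|_2$.

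By Bernstein's inequality and \eqref{H1}, the frequencies below $t^{1/4}$ contribute
$O(t^{-1/2+1/8+\eps})$ to $[v_j]_t$. Hence, for large $t$,
\begin{align*}
[v_j(t)]_t&\lesssim t^{-1/4}+\sum_{N\ge t^{1/4}}\min(1,Nt^{-1/2})\,N^{-1/2}\,
\Gamma_j(N)(1+t/N^2)^{1/8}\\
&\lesssim t^{-1/4}\Gamma_j(t).
\end{align*}
In particular, $\delta_1\lesssim t^{-1/4}$. Inserting these bounds into \eqref{e1} and
\eqref{e2}, we obtain \eqref{as1} and \eqref{as2}. These formulas determine $|W_1|$,
then $W_1$, and then $W_2$, which proves uniqueness.
\end{proof}

\section{Proof of Theorem \ref{T2}.}
Enlarging $\omega$ for large $t$, we may assume that it is nonincreasing and that
$\omega\Gamma\ge1$ on $[3,\infty)$. We parametrize solutions by
$\phi=e^{-ih}v|_{t=1}$. By the standard well-posedness theory, $u(0)\mapsto\phi$ is a
homeomorphism of $\Sigma^2$ which fixes $0$. The next lemma is the small data argument
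of \cite{HN,MSU}.

\begin{lemma}[Small data bounds]\label{Lsmall}
If $\|\phi\|_\Sigma\le\eps$ and $\eps$ is small, then, uniformly in $\phi$,
\[
\|v(t)\|_\infty\lesssim\eps,\qquad\|v(t)\|_{H^1}\lesssim\eps t^{C\eps^2},\qquad
\|W-\phi\|_\infty\lesssim\eps^3 .
\]
\end{lemma}

\begin{proof}
Let $C_0$ be large. As long as $\|v\|_\infty\le C_0\eps$, Gronwall's inequality gives
the $H^1$ bound. Put $\tilde v=e^{-ih}v$. Since
$\|(e^{-ih}-1)f\|_\infty\lesssim t^{-1/4}\|f\|_{H^1}$, we have
\[
\tilde v-v=O(\eps t^{-1/5}),\qquad
i\pt_\tau\tilde v=e^{-ih}F(v)=F(\tilde v)+O(C_0^2\eps^3t^{-1/5}).
\]
The Lipschitz bound for $\Psi_{-\tau}$ gives
$\Psi_{-\tau}(\tilde v)=\phi+O(C_0^2\eps^3)$. Since $|\Psi_\tau(p)|\sim|p|$, the
continuity argument closes. Finally, $\Psi_{-\tau}(\tilde v)\to W$ by \eqref{e1} and
\eqref{e2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
\emph{Step 1. Reduction to a uniform bound.}
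Let $\mathcal X=\{\phi\in\Sigma^2\mid\phi_1\text{ is odd}\}$. For small $\eps$, let
$\mathcal B$ be the open ball in $\mathcal X$ of radius $\eps^2$ about
$\eps(ye^{-y^2},e^{-y^2})$. For $\phi\in\mathcal B$, the function $v_1$ is odd, and Lemma
\ref{Lsmall} gives
\begin{equation}\label{Wp}
W_1(0)=0,\qquad W_1(1)\ne0,\qquad W_2\ne0\ \text{ on }[0,1].
\end{equation}
Suppose that the upper limit in the theorem is finite for every $\phi\in\mathcal B$.
Put
\[
E(\phi;s,t)=v_2(t)-v_2(s)+i\int_s^tF_2(v(t'))\frac{dt'}{t'} .
\]
This expression vanishes if $v$ is replaced by $V$. By our supposition and
\eqref{as1}, for each $\phi\in\mathcal B$ there is $n$ such that
\begin{equation}\label{E}
\|E(\phi;s,t)\|_\infty\le n\,\omega(s)\Gamma(s)s^{-1/4}\qquad(3\le s\le t\le2s).
\end{equation}
For fixed $n$, this is a closed condition on $\phi$. By Baire's theorem, \eqref{E}
holds with a single $n$ in a neighborhood in $\mathcal X$ of some
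$\phi^*\in\mathcal B$. Below, $v$, $W$ and $\gamma$ are those associated with $\phi^*$.

\emph{Step 2. A linearized solution.}
Fix $\theta\in(0,\theta_0]$, put $T=\theta N^2$, and let $N\to\infty$ through dyadic
values. Constants are independent of $\theta$, provided that $N$ is large in terms of
$\theta$, unless indicated otherwise. We claim that there is $y_N\in(0,1]$ with
\begin{equation}\label{yN}
|\gamma(T,y_N)|\ge c_*\Gamma(N),\qquad Ny_N\to\infty,
\end{equation}
where $c_*>0$. Note that $\log(T/t_0)\sim\log N$.

If $\la=3\mu$, take $y_N=1$. Then one of $I_\pm$ in \eqref{gam2} equals $\log(T/t_0)$
and the other is bounded. If $\la\neq3\mu$, use \eqref{Wp} to choose $y_N$ with
\[
(|d|+\la_c)\,\nu(y_N)\log(T/t_0)=2\pi .
\]
One of $I_\pm$ then vanishes. The other is comparable to $\log N$, because
$0<\big||d|-\la_c\big|<|d|+\la_c$. Also, $|c_0(y_N)|\sim(\log N)^{-1/2}$, and
$y_N\gtrsim(\log N)^{-3/2}$ since $W_1\in C^{1/3}$ and $W_1(0)=0$. This proves
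\eqref{yN}.

Take a Schwartz function $\varphi$ with $\|\varphi\|_2=1$ and
$\operatorname{supp}\hat\varphi\subset[0.9,1.1]$. Put
$\varphi_N(y)=N^{1/2}\varphi(N(y-y_N))$. Let $Z$ solve the triangular system
\eqref{full} on $[1,T]$ with $f=0$ and
\[
Z_1(T,y)=\varphi_N(y)-\varphi_N(-y),\qquad Z_2(1)=0 .
\]
Let $\zeta=P_NZ$. Then $\zeta_1$ is odd and $\zeta_1(T)=Z_1(T)$.

Put $\kappa=1/100$. We take $\eps$ so small that each Gronwall factor $T^{C\eps^2}$
below is at most $N^\kappa$. Thus $\|Z\|_2\lesssim N^{2\kappa}$. By \eqref{commN},
$\zeta$ solves \eqref{full} with $\|f\|_2\lesssim N^{-1/2+3\kappa}$. Lemma \ref{Lfreq},
\eqref{gam3} and \eqref{yN} now give
\begin{equation}\label{low}
\|\zeta_1\|_2\lesssim1,\quad\|\zeta_2\|_2\lesssim\Gamma(N),\quad
\Big|\int\zeta_2(T)\overline{\varphi_N}\Big|\ge(c_*-C\theta-o(1))\Gamma(N).
\end{equation}

We also need the bound
\begin{equation}\label{Sig}
\|\zeta(1)\|_\Sigma\lesssim N .
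\end{equation}
The $H^1$ part follows from \eqref{low} and $\zeta_2(1)=0$. For the weight, let
$\mathcal Y=y-it^{-1}\pt_y$, which corresponds to $-i\pt_x$ in the original variables.
It commutes with $i\pt_\tau-h$ and obeys the Leibniz rule on the cubic terms. The
conservation laws give $\|\mathcal Yv_1\|_2=\|\pt_xu_1\|_2\lesssim1$. Set
\[
Y=N\|Z_1\|_2+\|\pt_yZ_1\|_2+N^{1/4}\|\mathcal YZ_1\|_2 .
\]
Since $\|Z_1\|_\infty\le N^{-1/2}Y$, the energy estimates give
$|\pt_\tau Y|\lesssim(\eps^2+N^{-1/4})Y$. As $Y(T)\lesssim N$, we obtain
$\|\mathcal YZ_1(1)\|_2\lesssim N^{3/4+\kappa}$. Together with
$\|[y,P_N]\|\lesssim N^{-1}$ and the $H^1$ bound, this proves \eqref{Sig}.

\emph{Step 3. Comparison of two solutions.}
Let $\check v$ solve \eqref{v} with
\[
\check v(1)=v(1)+\alpha N^{-1}\zeta(1).
\]
By \eqref{Sig}, for a small fixed $\alpha>0$ its parameter $\check\phi$ lies in the
neighborhood found in Step 1. On $[1,T]$, Lemma \ref{Lsmall} and Gronwall's inequality
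give $\|\check v-v\|_2\lesssim N^{-1+\kappa}$ and
$\|\check v-v\|_{H^1}\lesssim N^\kappa$. Hence
$\|\check v-v\|_\infty\lesssim N^{-1/2+\kappa}$. It follows that
$N(\check v-v)/\alpha$ solves \eqref{full} with
$\|f\|_2\lesssim_\alpha N^{-1/2+2\kappa}$. It equals $\zeta$ at $t=1$, and so
\[
\sup_{[1,T]}\|N(\check v-v)/\alpha-\zeta\|_2\to0 .
\]

Let $T'=T/(1+\theta)$, so that $1/T'-1/T=N^{-2}$ and $\log(T/T')\le\theta$. By
\eqref{low} and Duhamel's formula on $[T',T]$, we have in $L^2$
\begin{align*}
\frac N\alpha\big(E(\check\phi;T',T)-E(\phi^*;T',T)\big)
&=\zeta_2(T)-\zeta_2(T')+O(\theta\Gamma(N))\\
&=m(-i\pt_y/N)\zeta_2(T)+O(\theta\Gamma(N)),
\end{align*}
where $m(\eta)=1-e^{i\eta^2/2}$. The function $m$ does not vanish on the support of
$\hat\varphi$. Define $\hat\psi=\hat\varphi/\overline m$ and
$\psi_N(y)=N^{1/2}\psi(N(y-y_N))$. Then $\|\psi_N\|_2\lesssim1$ and
$\|\psi_N\|_1\lesssim N^{-1/2}$. Pairing the last identity with $\psi_N$ and using
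\eqref{E}, we get
\[
\Big|\int\zeta_2(T)\overline{\varphi_N}\Big|
\le C\theta\Gamma(N)+C_{n,\alpha,\theta}\,\omega(T')\Gamma(N).
\]
Since $\omega(T')\to0$, this contradicts \eqref{low} if $\theta$ is small.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}.}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The map $u_{2,0}\mapsto v_2(1)$ is an isomorphism of $L^2$. By Lemma \ref{Llong},
Lemma \ref{Llin} (ii) applies. It gives $\|u_2(t)\|_2\sim\|u_{2,0}\|_2$, and it shows
that
\[
\Omega(t)=\Phi(\tau)^{-1}S_\la(t,1)\quad\text{and}\quad
\Omega(t)^{-1}=S_\la(1,t)\Phi(\tau)
\]
are uniformly bounded. It suffices to show that both converge strongly on dense sets,
since the limits are then inverse to each other.

For $v_2(1)\in\Sigma$, the function $\Phi^{-1}w_2$ converges in $L^2$ by \eqref{R}, and
$\|v_2-w_2\|_2\lesssim t^{-1/2}\|\pt_yv_2\|_2\to0$. So $\Omega(t)v_2(1)$ converges.

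Now let $f\in H^1$ and $z=\Phi(\tau)f$. Since $W_1\in C^{1/3}$, \eqref{comm} gives
\[
\|(1-r)z\|_2\lesssim[\Phi]_t\|f\|_2+t^{-1/2}\|\pt_yf\|_2\lesssim(1+\tau)t^{-1/6}.
\]
Moreover,
\[
(\pt_\tau+ih-\cM_\la(v_1))rz=(r+i)(1-r)z+r\cM_\la(V_1)z-\cM_\la(v_1)rz .
\]
By \eqref{comm} and \eqref{e1}, the right side is integrable in $\tau$ with values in
$L^2$. Hence $S_\la(1,t)rz$ converges, and so does $\Omega(t)^{-1}f$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Since $u_1$ does not depend on $\la_6$, \eqref{as1} follows from Theorem \ref{T1}. By
Lemma \ref{Llong}, $z=e^{i\mu\nu\tau}w_2$ satisfies
\[
\pt_\tau z=K_{W_1}z+O(e^{(\beta-1/4+\eps)\tau}),
\]
and $v_2-w_2$ obeys the same bound as the error term. If $\Delta=0$, then
$|e^{\pm\tau K_{W_1}}|\lesssim1+\tau$, and we take $W_2=\lim e^{-\tau K_{W_1}}z$.

If $\Delta<0$, then $K_{W_1(y)}$ has the eigenvalues $\pm\sqrt{-\Delta}\,\nu(y)$, with
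uniformly bounded spectral projections. Where $\nu=0$ we use the identity as the only
projection. The component $p$ of $z$ belonging to an eigenvalue $b$ satisfies
\[
\pt_\tau p=bp+O(e^{(\beta-1/4+\eps)\tau}).
\]
Define the corresponding component of $W_2(y)$ to be $\lim e^{-b\tau}p$ if
$b>\beta-1/4+2\eps$, and $p|_{\tau=0}$ otherwise. Then $W_2\in L^\infty$ and
$|z-e^{\tau K_{W_1}}W_2|\lesssim e^{(\beta-1/4+2\eps)\tau}$, uniformly in $y$. This proves
the asymptotic formula, and also $\|v_2\|_\infty\lesssim t^\beta$.

For the last assertion, choose $y_*$ with $|W_1(y_*)|=\|W_1\|_\infty$. For large $T$,
prescribe $v_2(T)=z_*e^{-(y-y_*)^2}$, where $e^{i\mu\nu(y_*)\log T}z_*$ is a unit
eigenvector of $K_{W_1(y_*)}$ with eigenvalue $\beta$. The proof of Lemma \ref{Llong},
started at time $T$, gives
\[
\|v_2-w_2\|_\infty+\|R\|_\infty\lesssim(t/T)^{\beta+\eps}t^{-1/4+\eps}\qquad(t\ge T),
\]
uniformly in large $T$. So the component of $z(t,y_*)$ with eigenvalue $\beta$ has size
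$(t/T)^\beta(1+O(T^{-1/5}))$. This gives the lower bound.
\end{proof}

\appendix
\section{The first component}
We prove Proposition \ref{P} and Lemma \ref{Lflat}. If $\mu=0$, both follow from the
conservation of $\|v_1\|_{H^1}$.

\subsection{The defocusing case}
Let $\mu>0$. After rescaling, the theorem of Deift--Zhou \cite{DZ} (see also
\cite[Theorem 1.1]{DMM}) implies that for each $u_{1,0}\in\Sigma$ there is
$W_1\in L^\infty$ with
\[
\|v_1(t)-e^{-i\mu|W_1|^2\tau}W_1\|_\infty\to0 .
\]
This gives \eqref{D}. Fix $\sigma\in(0,1)$ and put
\[
g=(1-e^{-\sigma})^{-1}\int_0^\sigma e^{-s}v_1(te^s)\,ds .
\]
Then $\|g-v_1(t)\|_\infty\le C\sigma+o(1)$ as $t\to\infty$. By \eqref{v},
\[
(1-e^{-\sigma})h(t)g=i\big(v_1(te^\sigma)-v_1(t)\big)
-\mu\int_0^\sigma(|v_1|^2v_1)(te^s)\,ds .
\]
The right side is $o(1)$ in $L^\infty$, because it vanishes for the profile. Hence
$\|\pt_yg\|_\infty^2\lesssim\|g\|_\infty\|\pt_y^2g\|_\infty=o(t)$, so that $[g]_t\to0$.
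Thus $\limsup\delta(t)\lesssim\sigma$, and we let $\sigma\to0$.

\subsection{The focusing case}
Let $\mu<0$ and $q=|\mu|^{1/2}u_1$. We use standard facts of direct scattering, for
which see \cite[Section 2]{BJM} and \cite[Section 2]{CP}. Put
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathsf Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad
U=-iz\sigma_3+\mathsf Q .
\]
For $z=\xi+i\eta$ with $\eta\ge0$, let $\psi^\pm=e^{\pm i(zx+z^2t)}m^\pm$ be the Jost
solutions of $\pt_x\psi=U\psi$. They are normalized by $m^-\to e_1$ as $x\to-\infty$ and
$m^+\to e_2$ as $x\to+\infty$. The vectors $m^\pm$ are analytic for $\eta>0$, continuous
for $\eta\ge0$, and have the same limits as $z\to\infty$. The function
$a(z)=\det(m^-,m^+)$ is independent of $(t,x)$. Since $\mathsf Q$ is skew-Hermitian,
\[
\pt_x|m^+|^2=4\eta|m_1^+|^2,\qquad \pt_x|m^-|^2=-4\eta|m_2^-|^2 .
\]
Together with $\pt_xm_1^+=-2izm_1^++qm_2^+$, this gives
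\begin{equation}\label{m}
|m^\pm|\le1,\qquad|m_1^+|\le\|q(t)\|_\infty/(2\eta).
\end{equation}

\begin{proof}[\textbf{Proof of Proposition \ref{P} for $\mu<0$}]
If $a$ has no zero in $\{\Im z\ge0\}$, then \cite[Theorem 3.1]{CP} states that
$\|q(t)\|_\infty\lesssim t^{-1/2}$ for large $t$. This gives \eqref{D}.

Conversely, suppose that $\|q(t)\|_\infty\le C_0t^{-1/2}$ for $t>0$, and let $\eta>0$.
For smooth solutions, the second Lax equation reads $\pt_t\psi^\pm=(zU+U_0)\psi^\pm$,
where $U_0=\frac i2\sigma_3(|q|^2+\pt_x\mathsf Q)$ is skew-Hermitian. Along the ray
$x=-2\xi t$ we have $|\psi^\pm|=|m^\pm|$ and
\[
\frac d{dt}\psi^\pm=(i|z|^2\sigma_3-\bar z\mathsf Q+U_0)\psi^\pm .
\]
The Hermitian part of this matrix is $i\eta\mathsf Q$. Therefore
\[
|m^\pm(t,-2\xi t,z)|\ge|m^\pm(0,0,z)|\exp\Big(-\eta\int_0^t\|q(s)\|_\infty ds\Big).
\]
This inequality extends to data in $\Sigma$ by approximation. The vectors
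$m^\pm(0,0,z)$ never vanish and have nonzero limits at infinity. So they are bounded
below by some $c_1>0$. Taking $t=4C_0^2/\eta^2$, we get $|m^\pm|\ge c_1e^{-4C_0^2}$ at
$(t,-2\xi t)$.

At this time, $\|q\|_\infty\le\eta/2$. The ratio $g=m_2^-/m_1^-$ vanishes at $x=-\infty$
and satisfies
\[
\pt_x|g|\le-2\eta|g|+|q|(1+|g|^2).
\]
The right side is negative when $|g|=1/2$. Hence $|m_2^-|\le|m_1^-|/2$ for all $x$.
Similarly, $|m_1^+|\le|m_2^+|/2$. It follows that
\[
|a(z)|\ge\tfrac35|m^-||m^+|\ge\tfrac35c_1^2e^{-8C_0^2}.
\]
By continuity, this bound holds for $\eta=0$ as well.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Lflat} for $\mu<0$}]
We have just seen that $1/a$ is bounded. The reflection coefficient $\mathfrak r$ of
$q(0)$ therefore belongs to $\Sigma$. Consider the matrix $(m^-/a,m^+)$ at $(t,ty)$,
extended to $\Im z<0$ by the usual symmetry. We put $z=s-y/2$ and conjugate by a
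constant diagonal unitary matrix. By \cite[Section 2]{BJM}, the resulting function
$X(s)$ is analytic off $\R$, has determinant one, tends to $I$ at infinity, and
satisfies
\begin{gather*}
X_+=X_-J,\qquad J=\begin{pmatrix}n&\bar p\\p&1\end{pmatrix},\qquad
p=\mathfrak r(s-y/2)e^{2its^2},\quad n=1+|p|^2,\\
2i\lim_{s\to i\infty}sX_{12}(s)=|\mu|^{1/2}e^{-i\pi/4}t^{-1/2}v_1(t,y).
\end{gather*}
By \eqref{m} and \eqref{D}, uniformly in $(t,y)$,
\begin{equation}\label{X}
|X|\lesssim1,\qquad
|X_{12}(s+i\eta)|\lesssim\min(1,t^{-1/2}/\eta)\quad(s\in\R,\ \eta>0).
\end{equation}

Let $|y'-y|\le t^{-1/2}$, and use primes for the objects associated with $y'$. The
Cauchy formula for $E=X'X^{-1}$ gives
\begin{equation}\label{cauchy}
|v_1(t,y')-v_1(t,y)|\lesssim t^{1/2}\Big|\int_\R(E_+-E_-)_{12}\,ds\Big| .
\end{equation}
As in \cite{DZ}, we factor $J=J_1J_2$ by
\[
J=\begin{pmatrix}1&\bar p\\0&1\end{pmatrix}\begin{pmatrix}1&0\\p&1\end{pmatrix}
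\quad(s>0),\qquad
J=\begin{pmatrix}1&0\\p/n&1\end{pmatrix}\begin{pmatrix}n&\bar p\\0&1/n\end{pmatrix}
\quad(s<0).
\]
Then
\[
E_+-E_-=X_+'\big(I-(J_2')^{-1}J_2\big)X_+^{-1}+X_-'\big(J_1'J_1^{-1}-I\big)X_-^{-1}.
\]

The off-diagonal entries of the middle factors contribute to \eqref{cauchy} integrals
of $f(s)e^{\pm2its^2}H(s)$ over a half-line. Here $\|f\|_{H^1}\lesssim1$ and
$|f(0)|\lesssim t^{-1/4}$. The function $H$ is bounded and analytic in the adjacent
quadrant in which the exponential decays. By rotating the contour, we see that the
integral of $e^{\pm2its^2}H$ from a point $s$ to the infinite end of the half-line is
$O(\min(t^{-1/2},(t|s|)^{-1}))$. Integration by parts and the Cauchy--Schwarz
inequality show that these contributions are $O(t^{-3/4})$.

The diagonal entries contribute integrals $\int fH\,ds$, where
\[
f=\mathbf 1_{s<0}\big(1-(n/n')^{\pm1}\big),\qquad
H=X_{11}'X_{12}\ \text{ or }\ X_{12}'X_{11}.
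\]
Since $|\mathfrak r|^2\in W^{1,1}$, we have $\|f\|_1\lesssim t^{-1/2}$. By the continuity
of translations in $W^{1,1}$, the total variation of $f$ is $o(1)$ as $t\to\infty$,
uniformly in $y$ and $y'$. For $L>0$,
\[
\int fH\,ds=\int f(s)H(s+iL)\,ds+i\int_0^L\!\!\int H(s+i\eta)\,df(s)\,d\eta .
\]
Take $L=\Lambda t^{-1/2}$ with $\Lambda\ge2$. By \eqref{X}, this expression is
$O\big(t^{-1/2}(\Lambda^{-1}+o(1)\log\Lambda)\big)$. So \eqref{cauchy} gives
$\limsup\delta(t)\lesssim\Lambda^{-1}$, and we let $\Lambda\to\infty$.
\end{proof}

\end{document}
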